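\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{Resolution of singularities for varieties of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
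Let $P$ be a polynomial functor over an algebraically closed field of characteristic zero, and let $X(V) \subset P(V)$ be a closed subvariety that depends functorially on the vector space $V$. Chiu, Danelon and Draisma asked whether the singularities of $X(V)$ can be resolved functorially in $V$, and constructed weak resolutions when $\dim X(V)$ grows linearly. We answer their question in general. For $\dim V$ large, we construct an embedded resolution by ordinary blow-ups in smooth centers. It is functorial for injective linear maps, it is an isomorphism over the smooth locus, and the number of blow-ups does not depend on $V$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Let $k$ be an algebraically closed field of characteristic zero, and let $P$ be a polynomial functor, that is, a finite direct sum of Schur functors. A \emph{closed subvariety} $X$ of $P$ assigns a closed subvariety $X(V) \subset P(V)$ to each finite dimensional vector space $V$, so that every linear map $V \to V'$ carries $X(V)$ into $X(V')$. Some examples are:
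\begin{itemize}
\item the tensors in $V^{\otimes d}$ of border rank at most $s$;
\item the tensors in $V^{\otimes d}$ of slice rank at most $s$, or the closure of the set of tensors of partition rank at most $s$;
\item the closure of the set of forms in $\Sym^d(V)$ of strength at most $s$.
\end{itemize}
Each $X(V)$ has a resolution of singularities by Hironaka's theorem \cite{hironaka}. Chiu, Danelon and Draisma \cite[\S 1.3]{CDD} asked whether these resolutions can be chosen functorially in $V$. As they point out, the example of matrices of bounded rank shows that one should only expect this for injective linear maps and for $V$ large. We prove that such resolutions always exist.

\begin{theorem} \label{mainthm}
Let $X$ be an irreducible closed subvariety of $P$. There are integers $r$ and $N$, and for every $V$ of dimension at least $N$ a sequence
\begin{displaymath}
P_r(V) \to \cdots \to P_1(V) \to P_0(V)=P(V),
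\end{displaymath}
with the following properties.
\begin{enumerate}
\item[(a)] $P_{i+1}(V)$ is the blow-up of $P_i(V)$ along a smooth closed subvariety $C_i(V)$ lying over the singular locus of $X(V)$.
\item[(b)] The strict transform $\widetilde{X}(V)$ of $X(V)$ in $P_r(V)$ is smooth.
\item[(c)] The $P_i$, the $C_i$ and $\widetilde{X}$ are functors for injective linear maps. An injection $V \to V'$ induces a closed embedding $P_i(V) \to P_i(V')$, under which $C_i(V')$ pulls back to $C_i(V)$.
\item[(d)] There are finitely many smooth affine varieties $B_a$ and polynomial functors $R_a$ such that, for all $n \ge N$, the variety $\widetilde{X}(k^n)$ is covered by the $\GL_n$-translates of open subsets that are $\GL_{n-N}$-equivariantly isomorphic to the $B_a \times R_a(k^{n-N})$.
\end{enumerate}
\end{theorem}

In particular, $\widetilde{X}(V) \to X(V)$ is projective and is an isomorphism over the smooth locus. A reducible $X$ has finitely many components \cite{draisma}, and is resolved by the disjoint union of their resolutions.

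We call a functor that is covered by charts as in (d) a \emph{$\GL$-manifold}; precise definitions are in \S \ref{s:bg}. Theorem~\ref{mainthm} comes out of the proof of the following principalization theorem, in which the ideal need not be generated by finitely many orbits.

\begin{theorem} \label{mainthm2}
Let $I$ be a non-zero ideal on an irreducible $\GL$-manifold $Y$. There is a finite sequence of blow-ups of $\GL$-manifolds, in smooth centers lying over $V(I)$, after which $I$ becomes the ideal of a divisor with simple normal crossings support.
\end{theorem}

The usual proofs of resolution do not apply, because they rest on induction on dimension. Dimensions are now polynomials in $n=\dim V$, and these are not well ordered.

Our proof has two parts. In the first we allow weighted blow-ups. The coordinates near a point fall into finitely many Schur functors, and we choose their weights in order of decreasing degree. This ordering depends on the chart, but a polarization argument shows that the resulting center does not. Once the weights in the top degree stop changing, the process is pulled back from a $\GL$-manifold of smaller degree, and so it terminates (Theorem~\ref{thm:term}).

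Weighted blow-ups introduce quotient singularities, so in the second part we use them only as a guide. They break $I$ into a finite list of ideals, each of which is linear in the variables of top degree once the earlier ones are principal. We principalize such linear ideals by raising the rank of their linear part, which is a problem in lower degree. This gives an induction that uses only ordinary blow-ups (Theorem~\ref{thm:split}).

\subsection{Motivation and earlier work}

Uniform resolutions are known for several particular families. Determinantal varieties are resolved by vector bundles on Grassmannians, or by complete collineations \cite{vainsencher}, and the first few secant varieties of Segre varieties are resolved in \cite{JJ}. The most general result we know of is in \cite{CDD}. It assumes that $\dim X(k^n)$ is eventually linear in $n$, and it produces a \emph{weak} resolution, which may have positive dimensional fibers over smooth points. The linearity assumption excludes slice rank, partition rank and strength as soon as $d \ge 3$.

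There is also a general theory of these varieties, under the name of $\GL$-varieties. Draisma \cite{draisma} proved that they are topologically noetherian. Bik, Draisma, Eggermont and Snowden showed that $X$ has a chart of the form $B \times R$ on a dense open set \cite{polygeom}, used blow-ups to study limits \cite{imgclosure}, and proved that some $B \times R$ surjects onto $X$ \cite{unirat}. Chiu, Danelon and Snowden \cite{CDS} showed that every smooth point has such a chart. Theorem~\ref{mainthm} adds a model of $X$ that is made of finitely many smooth charts and is both proper and birational over $X$.

We borrow several techniques. Resolution by weighted blow-ups is due to Abramovich, Temkin and W{\l}odarczyk \cite{ATW} and to McQuillan \cite{mcquillan}. We use W{\l}odarczyk's cobordant blow-ups, and his argument that the invariant improves away from the vertex \cite{wlodarczyk}. Treating one group of variables before the others is modeled on the foliated principalization of \cite{ABTW}. Moving a computation to unused indices is a device from \cite{draisma}, and the ideals $F[\chi]$ of \S \ref{s:compare} are variants of the torific ideals of \cite{AdJ}. The results we use without proof are Draisma's theorem, functorial principalization in finite dimensions, and the main theorem of \cite{CDD}. Each is stated where it is needed.

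\subsection{Open problems}

The proof leaves some questions unanswered:
\begin{itemize}
\item How large are $r$ and $N$, for instance for forms of degree $d$ and strength $s$? Our argument gives no explicit bound.
\item Can each center be chosen to have normal crossings with the earlier exceptional divisors? In Theorem~\ref{mainthm2} we only obtain normal crossings at the end.
\item Does the classical canonical algorithm, applied to $X(k^n)$, stop after a number of steps that is bounded in $n$?
\end{itemize}

\subsection{Outline}

We set up $\GL$-manifolds in \S \ref{s:bg}. We construct the weighted centers in \S \ref{s:weight}, and show in \S \ref{s:term} that blowing them up terminates. The induction for ordinary blow-ups occupies \S \ref{s:split} and \S \ref{s:compare}. The two main theorems are deduced in \S \ref{s:main}.

\section{Background on $\GL$-manifolds} \label{s:bg}

Varieties are reduced and separated, and points are closed points. Let $\GL=\bigcup_n \GL_n(k)$. Let $G(N)$ be the subgroup that fixes the first $N$ basis vectors and preserves the span of the others. A polynomial representation of $G(N)$ is a direct sum of Schur functors, and is graded by degree.

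Let $E$ be irreducible of degree $e$ and let $M \ge N$. Under $G(M)$, the space $E$ is a finite sum of irreducibles, which we call its \emph{constituents}. One of them, the \emph{top}, has degree $e$, and the others have smaller degree. If $M \ge N+e$ then some constituent has degree~0. We write $\dim E$ for the dimension of the $G(n)$-invariants of $E$. It is a polynomial in $n$ of degree $e$, with leading coefficient in $\frac{1}{e!}\bZ$.

Let $Y$ be a functor from vector spaces of sufficiently large finite dimension, with injective linear maps, to smooth varieties, with closed embeddings. We assume that $\GL(V)$ acts algebraically on $Y(V)$. Put $Y_n=Y(k^n)$. A \emph{point} of $Y$ is a point of $\bigcup_n Y_n$, and a subset is \emph{closed} if it meets each $Y_n$ in a closed set. We call $Y$ \emph{irreducible} if the $Y_n$ are.

A \emph{chart of level $N$} consists of open subsets $U_n \subset Y_n$ for $n \ge N$, stable under $\GL_{n-N} \subset G(N)$ and satisfying $U_{n+1} \cap Y_n=U_n$, that admit compatible equivariant isomorphisms
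\begin{displaymath}
U_n \cong B \times R(k^{n-N}).
\end{displaymath}
Here $B=U_N$ is affine and $R$ is a polynomial functor with $R(0)=0$. We call $B$ the \emph{base}. We say that $Y$ is a \emph{$\GL$-manifold} if it is covered by the $\GL$-translates of finitely many charts. Levels are always taken large enough for the objects under discussion to be defined.

The \emph{ring} of a chart is $A=\bigcup_n \cO(U_n)$. Letting $G(N)$ act through the inverse transpose, it is a polynomial representation, and $A_0=\cO(B)$. To \emph{shrink} a chart is to replace $B$ by an affine open subset. To \emph{raise the level} to $M$ is to regard it as a chart with base $U_M$. This keeps $A$ and changes its grading. A \emph{chart at $y$} is one whose base contains $y$.

\begin{proposition} \label{prop:chart}
Let $U$ be a chart of level $N$ on a $\GL$-manifold $Y$. Let $\lambda(t) \in \GL_n$ fix the first $N$ basis vectors and scale the others by $t$.
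\begin{enumerate}
\item[(a)] $U_n$ is the set of $z \in Y_n$ such that $\lim_{t \to 0} \lambda(t) z$ exists and lies in $B$.
\item[(b)] $Y_n \cap \GL \cdot U=\GL_n \cdot U_n$ for $n \ge N$.
\item[(c)] Closed $\GL$-stable subsets of $Y$ satisfy the descending chain condition.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Points of $U_n$ have such a limit. The converse holds because $U_n$ is open and $\lambda$-stable.

(b) Suppose $y \in Y_n$ and $gy \in U_m$ with $g \in \GL_m$. This is an open condition on $g$, so we may assume that the upper left $n \times n$ block $g'$ of $g$ is invertible. Then $g$ agrees on $k^n$ with $hg'$ for some $h=\left(\begin{smallmatrix} 1_n & 0 \\ \ast & 1 \end{smallmatrix}\right)$, and so $gy=hg'y$ by functoriality. As $t \to 0$, the element $\lambda(t) h^{-1} \lambda(t)^{-1}$ tends to an element of $G(N)$, which fixes $B$ pointwise. By (a), $h^{-1}$ preserves $U_m$. Hence $g'y \in U_m \cap Y_n=U_n$.

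(c) Such a subset is determined by its intersections with finitely many charts. These are closed subfunctors of the functors $B \times R$. Draisma's theorem \cite{draisma} states that descending chains of closed subfunctors of a polynomial functor stabilize.
\end{proof}

We use the following consequences without comment. A chart is determined by its base, and two charts at $y$ of the same level contain a third. For $M$ large, every point of $Y_M$ has a chart of level $M$. If the translates of a family of charts cover a $\GL$-stable set, then the translates of finitely many of them do. An open $\GL$-stable subset of $Y$ is a $\GL$-manifold. A natural transformation of $\GL$-manifolds induces, after shrinking, degree-preserving maps between the rings of charts of the same level.

An \emph{ideal} $I$ on $Y$ is a system of $\GL_n$-stable coherent ideals $I_n$ on $Y_n$, for $n$ large, with $I_{n+1} \cO_{Y_n}=I_n$. Its zero locus is $V(I)$. On a chart, $I$ gives a $G(N)$-stable ideal of $A$. Conversely, by Proposition~\ref{prop:chart}, stable ideals on a family of charts whose translates cover $Y$ define an ideal on $Y$, provided that their translates agree on some chart at each common point.

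A \emph{coordinate system} on a chart is a finite list of irreducible subrepresentations of $A$, called \emph{blocks}, with two properties. The blocks of degree~0 are spanned by functions that define an \'etale map from $B$ to an affine space, and $A$ is the symmetric algebra over $A_0$ on the other blocks. When we raise the level, the constituents of the blocks form a coordinate system.

Let $y \in B$, with maximal ideal $\fm \subset A$. A list of irreducible subrepresentations whose differentials decompose $\fm/\fm^2$ becomes a coordinate system after shrinking. Indeed, $A_+/A_+^2$ is a finite sum of Schur functors tensored with finite free $A_0$-modules, so we only need to invert finitely many determinants. In particular, if the differential at $y$ of an irreducible $E \subset A$ has a non-zero component along a block, then we may \emph{exchange} that block for $E$.

A \emph{smooth center} is an ideal that, at each point of its zero locus, is generated by a non-empty set of blocks of some coordinate system.

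\begin{proposition} \label{prop:blowup}
The blow-ups of the $Y(V)$ along a smooth center form a $\GL$-manifold $Y'$. Suppose $y' \in Y'$ lies over a chart on which the center is generated by the blocks $E$, and let $K$ be the other blocks. For $M$ large there is a $G(M)$-invariant $t \in E$ and a chart of level $M$ at $y'$ whose blocks of positive degree are the constituents of positive degree of $E/t$ and of $K$.
\end{proposition}

\begin{proof}
Raise the level to $M$, and write $E=E_0 \oplus E_+$ and $K=K_0 \oplus K_+$ according to degree. For a basis vector $t$ of $E_0$, the ring
\begin{displaymath}
A[E/t]=A_0[E_0/t] \otimes \Sym(E_+/t \oplus K_+)
\end{displaymath}
defines a chart of $Y'$. The bases of these charts cover the part of $Y'_M$ above the given chart. For one large $M$ the translates of $E_0$ span $E$, so the translates of finitely many such charts cover everything above the given chart.
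\end{proof}

\begin{proposition} \label{prop:invertible}
If $I_n$ is invertible for all large $n$, then at each point $I$ is generated by one element of degree~0.
\end{proposition}

\begin{proof}
Take a chart of large level $M$ on whose base $I_M$ has a generator $t$. Near a point of the base, $t$ is a multiple of a local generator of $I_n$, and restricting to $Y_M$ shows that the multiplier is a unit. The locus in $U_n$ where $t$ fails to generate $I_n$ is closed, $\lambda$-stable and disjoint from the base. It is therefore empty.
\end{proof}

\section{Comparing weightings} \label{s:weight}

Fix a chart of level $N$ with a coordinate system. For a block $E$ and a linear functional $\xi$ on $E$, let $\partial_{\xi}$ be the derivation of $A$ that equals $\xi$ on $E$ and kills the other blocks. We call it a derivative \emph{along} $E$. It lowers degrees by $\deg E$.

\begin{lemma}[Polarization] \label{lem:polar}
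Let $S \subset A$ be a $G(N)$-stable subspace, let $E$ be a block, and let $M \ge N$. The span of the derivatives of $S$ along $E$ is $G(N)$-stable. It equals the span of the derivatives of $S$ along the top of $E$ at level $M$.
\end{lemma}

\begin{proof}
Stability is clear. Let $f \in S$, let $\xi$ be a functional on $E$, and assume $e=\deg E>0$. Regard $A$ and $E$ as functors. Choose $n \ge M$ so that $f \in A(V)$, where $V$ is spanned by the basis vectors with indices $N+1, \ldots, n$. Let $V'$ be spanned by the next $n-N$ basis vectors, and let $\iota \colon V \to V'$ be an isomorphism. Choose $g \in G(N)$ with $gv=v+\iota v$ for $v \in V$. Let $p$ be the linear map that is $\iota^{-1}$ on $V'$ and kills the other basis vectors, and put $\xi'=\xi \circ E(p)$. Then $\partial_{\xi'}$ is a derivative along the top of $E$, and it lowers the degree in $V'$ by $e$.

Let $\sum a_i \otimes x_i \in A(V) \otimes E(V)$ be the component of $df$ along $E$. Then
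\begin{displaymath}
\partial_{\xi'}(gf)=\sum \xi'(gx_i)\, ga_i=\sum \xi(x_i)\, ga_i.
\end{displaymath}
The part of this of degree~0 in $V'$ is $\partial_{\xi} f$. Thus $\partial_{\xi} f=\partial_{\xi'} f'$, where $f' \in S$ is the part of $gf$ of degree $e$ in $V'$.
\end{proof}

A \emph{filtration} is a decreasing family of ideals $(F_q)_{q \in \bQ}$ with $F_0=(1)$ and $F_pF_q \subset F_{p+q}$. A \emph{weighting} $\omega$ is a coordinate system together with a rational weight $w(E) \ge 0$ for each block. Its filtration $F^{\omega}$ has $F^{\omega}_q$ generated by the monomials of weight at least $q$. Its \emph{support} is the zero locus of the blocks of positive weight. Its \emph{type} is the formal sum
\begin{displaymath}
\tau(\omega)=\sum_{w(E)>0} \dim E \cdot [w(E)].
\end{displaymath}
Raising the level changes none of these.

A type is a rational linear combination of symbols $n^e[w]$. We order types by declaring a combination positive if its coefficient is positive at the lexicographically largest pair $(e,w)$ that occurs. Write $\tau_{\ge e}$ for the part of $\tau$ of degree at least $e$ in $n$.

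A \emph{marked ideal} $\cI$ is a family of ideals $I_p$, indexed by finitely many positive rational numbers $p$, its \emph{markings}. Let $V(\cI)$ be their common zero locus. A weighting is \emph{admissible} if $I_p \subset F^{\omega}_p$ for all $p$.

Given $\cI$, a weighting, an integer $e \ge 0$ and a rational number $w \ge 0$, we assign costs to derivatives as follows. A derivative along $E$ costs $w(E)$ if $\deg E>e$, costs $\max(w(E),w)$ if $\deg E=e$, and is not allowed if $\deg E<e$. Let $D^{e,w}$ be the smallest filtration such that $I_p \subset D^{e,w}_p$ and each allowed derivative lowers the filtration by at most its cost. By the Leibniz rule, $D^{e,w}$ is generated by the iterated allowed derivatives of elements of the $I_p$, each placed in step $p$ minus the total cost. It is $G(N)$-stable and commutes with shrinking.

We call a block $E$ \emph{certified} if $E \subset D^{e,w}_w$ for $e=\deg E$ and $w=w(E)$. This is automatic when $w=0$. A weighting is \emph{canonical} if it is admissible and all of its blocks are certified.

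\begin{proposition} \label{prop:raise}
The constituents of a certified block are certified. Thus a canonical weighting stays canonical when we raise the level.
\end{proposition}

\begin{proof}
By repeated use of Lemma~\ref{lem:polar}, the filtration $D^{e,w}$ at level $N$ is generated using only derivatives along the tops at level $M$. For $e' \le e$, these derivatives are allowed in $D^{e',w}$ at level $M$, at no greater cost. So the first filtration is contained in the second.
\end{proof}

\begin{proposition} \label{prop:exist}
Each $y \in V(\cI)$ lies in the support of a canonical weighting on a chart at $y$. If its blocks $E_1, E_2, \ldots$ are listed by decreasing degree, and within a degree by decreasing weight, then each non-zero weight has the form
\begin{equation} \label{eq:weights}
w_i=\frac{1}{a} \Big( p-\sum_{l<i} a_l w_l \Big),
\end{equation}
where $p$ is a marking and $a \ge 1$ and $a_l \ge 0$ are integers.
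\end{proposition}

\begin{proof}
Take a chart at $y$ with coordinates vanishing at $y$, and for now localize $A_0$ at $y$. We choose the blocks $E_i$ and weights $w_i$ one at a time. We also construct stable subspaces $S^i_q \subset \fm$ for $q>0$, of which finitely many are non-zero for each $i$. We start with $S^0_q=I_q$.

Suppose we have a coordinate system containing $E_1, \ldots, E_{i-1}$. Let $e_i$ be the largest degree of a remaining block. Let $\Delta_i$ be the space of derivations of degree $-e_i$ that kill $E_1, \ldots, E_{i-1}$. It is stable under conjugation by $G(N)$. Let $a(q) \in \{1,2,\ldots,\infty\}$ be the least $a$ with $\Delta_i^a S^{i-1}_q \not\subset \fm$. Put
\begin{displaymath}
w_i=\max_q \frac{q}{a(q)}, \qquad S^i_q=\sum_{a \ge 0} \Delta_i^a S^{i-1}_{q+aw_i}.
\end{displaymath}
Then $S^i_q \subset \fm$ by the choice of $w_i$, and \eqref{eq:weights} holds if $w_i>0$.

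If $w_i=0$, let $E_i$ be any remaining block of degree $e_i$. If $w_i>0$, choose $q$ attaining the maximum. The space $\Delta_i^{a(q)-1} S^{i-1}_q \subset S^i_{w_i}$ contains an irreducible $E_i$ with $\Delta_i E_i \not\subset \fm$. This $E_i$ has degree $e_i$, and its differential at $y$ is not in the span of those of the earlier blocks. We exchange a remaining block for it.

If $e_{i+1}=e_i$ then $\Delta_{i+1} \subset \Delta_i$. Since $\Delta_i^a S^i_q \subset \fm$ whenever $aw_i<q$, we get $w_{i+1} \le w_i$. So the blocks are produced in the stated order. In the final coordinates, an element of $\Delta_j$ acts on any given function as an $A_0$-linear combination of derivatives along the blocks $E_l$ with $l \ge j$ and $e_l=e_j$. For $j \le i$, these cost at most $w_j$ in $D^{e_i,w_i}$. Hence $S^i_q \subset D^{e_i,w_i}_q$, and $E_i$ is certified. Each block is irreducible, so this only has to be checked on one of its elements. It therefore holds on some chart at $y$.

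It remains to prove admissibility. Let $f \in I_p$ and let $x^{\alpha}$ be a monomial in the coordinates, of weight $w(\alpha)<p$. Derivatives along $E_i$ belong to $\Delta_i$ and commute with each other. So $\partial^{\alpha} f$ lies in the last of the spaces $S^i_{p-w(\alpha)}$, and vanishes at $y$. By Taylor expansion, $f \in F^{\omega}_p \cO_{Y_n,y}$ for $n$ large. Shrink the chart so that the support is connected. Then $\cO(U_n)/F^{\omega}_p$ is an iterated extension of free modules over the coordinate ring of the support, which is a domain. It thus injects into its localization at $y$, and so $f \in F^{\omega}_p$.
\end{proof}

\begin{lemma}[Comparison] \label{lem:compare}
Let $\omega$ and $\omega'$ be weightings on a chart at $y$, and let $e \ge 0$. Suppose:
\begin{enumerate}
\item[(a)] The blocks of $\omega$ of degree at least $e$ are certified.
\item[(b)] $\omega'$ is admissible and its support contains $y$.
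\item[(c)] $\tau(\omega')_{\ge e} \le \tau(\omega)_{\ge e}$.
\end{enumerate}
Then we can change the blocks of $\omega'$, keeping its type and the filtration $F'=F^{\omega'} A_{\fm}$, so that $\omega$ and $\omega'$ have the same blocks of degree at least $e$, with the same weights. Moreover $D^{e,0} \subset F'$, where $D^{e,0}$ is formed using $\omega$.
\end{lemma}

\begin{proof}
List the blocks $E_i$ of $\omega$ by decreasing $(e_i,w_i)=(\deg E_i, w(E_i))$. Suppose that $E_1, \ldots, E_{i-1}$ are already blocks of $\omega'$ with the same weights, and that $e_i \ge e$. The remaining blocks of $\omega$ and of $\omega'$ decompose the same quotient of $\fm/\fm^2$, so they all have degree at most $e_i$. The remaining blocks of $\omega'$ of degree $e_i$ have weight at most $w_i$, since otherwise (c) would fail.

Let $\partial$ be a derivative along a block $E$ of $\omega$ with $\deg E \ge e_i$, taken in the coordinates of $\omega$. It kills the common blocks other than $E$. If $\deg E>e_i$, it kills all the remaining blocks of $\omega'$, for reasons of degree. If $\deg E=e_i$, it kills those of degree less than $e_i$, and the others have weight at most $w_i$. In both cases $\partial$ lowers $F'$ by at most its cost in $D^{e_i,w_i}$. Since $\omega'$ is admissible, we get $D^{e_i,w_i} \subset F'$. By (a), $E_i \subset F'_{w_i}$.

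The differential of $E_i$ at $y$ has a non-zero component along some remaining block $E'$ of $\omega'$, which must have degree $e_i$. The inclusion $E_i \subset F'_{w_i}$ forces $w(E') \ge w_i$, and so $w(E')=w_i$. Exchange $E'$ for $E_i$. The new filtration $F''$ is contained in $F'$. In each ring $\cO_{Y_n,y}$, the ideals $F''_q$ and $F'_q$ are given by the same monomials in two regular systems of parameters. They therefore have the same colength modulo every power of the maximal ideal, and so they are equal. This completes the inductive step.

Once all blocks of degree at least $e$ are common, a derivative along one of them lowers $F'$ by at most its weight. This gives the last assertion.
\end{proof}

For $y \in V(\cI)$, let $\tau(y)$ be the type of a canonical weighting whose support contains $y$.

\begin{corollary} \label{cor:type}
The type $\tau(y)$ is well defined, and so is the germ at $y$ of the corresponding filtration. If $\omega$ is a canonical weighting on a chart $U$ and $y \in U \cap V(\cI)$, then $\tau(y) \ge \tau(\omega)$, with equality exactly when $y$ lies in the support of $\omega$.
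\end{corollary}

\begin{proof}
Let $\omega'$ be canonical with $y$ in its support. By Proposition~\ref{prop:raise}, we may assume that $\omega$ and $\omega'$ live on the same chart at $y$. If $\tau(\omega') \le \tau(\omega)$, then Lemma~\ref{lem:compare} with $e=0$ shows that the types are equal, that $y$ lies in the support of $\omega$, and that the filtrations agree in $A_{\fm}$. They then agree on any smaller chart on which both supports are connected, as at the end of the proof of Proposition~\ref{prop:exist}. All the assertions follow.
\end{proof}

Suppose $V(\cI)$ is non-empty. It is covered by the translates of finitely many charts as in Proposition~\ref{prop:exist}. So $\tau$ has a minimum, attained on a closed set $C$. The canonical filtrations at the points of $C$, together with the unit ideal elsewhere, glue to a filtration $F$ by ideals on $Y$. We call $F$ the \emph{weighted center} of $\cI$, and $C$ its support. Every automorphism of $Y$ that preserves $\cI$ preserves $F$.

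\section{A result on termination} \label{s:term}

Keep the notation above. Choose an integer $\ell \ge 1$ that clears the denominators of the markings and of the weights along $C$. Define
\begin{displaymath}
\widehat{Y}=\Spec_Y \bigoplus_{m \in \bZ} F_{m/\ell}\, s^{-m}, \qquad
\widehat{I}_p=s^{-\ell p} I_p \cO_{\widehat{Y}}.
\end{displaymath}
The \emph{vertex} is the zero locus of the summands with $m>0$. The \emph{weighted blow-up} $(Y^+,\cI^+)$ is the restriction of $(\widehat{Y},\widehat{\cI})$ to the complement of the vertex. Over $Y \setminus C$ it is the product with $\Gm$.

Over a chart with a canonical weighting $\omega$ of minimal type, $\widehat{Y}$ is again a chart. Its blocks are $s$ and the $s^{-\ell w(E)} E$. Thus $\widehat{Y}$ and $Y^+$ are $\GL$-manifolds.

\begin{proposition} \label{prop:improve}
Suppose $y^+ \in V(\cI^+)$ lies over $y$. Then $y \in V(\cI)$ and $\tau(y^+) \ge \tau(y)$. The inequality is strict if $y \in C$.
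\end{proposition}

\begin{proof}
If $y \notin C$, we extend a canonical weighting at $y$ by giving $s$ weight~0, and the type is unchanged. Suppose $y \in C$, with canonical weighting $\omega$. Define $\widehat{\omega}$ by giving $s^{-\ell w(E)} E$ the weight $w(E)$, and $s$ the weight~0. This weighting is admissible, has the same type as $\omega$, and has the vertex as its support.

The derivatives along $s^{-\ell w(E)} E$ are the $s^{\ell w(E)} \partial_{\xi}$, and the cost of $\partial_{\xi}$ is at least $w(E)$. Looking at generators, we find $s^{-\ell q} D^{e,w}_q \subset \widehat{D}^{e,w}_q$ for $q,w \in \frac{1}{\ell} \bZ$. So $\widehat{\omega}$ is canonical. As $y^+$ is not in its support, Corollary~\ref{cor:type} gives $\tau(y^+)>\tau(y)$.
\end{proof}

A \emph{tower} is a sequence $(Y^j,\cI^j)_{j \ge 0}$ in which each term is either a weighted blow-up of the previous term or its product with $\Gm$. Let $s_j$ be the variable introduced at step $j$. The torus $T_j=\Gm^j$ acts on $Y^j$ by scaling $s_1, \ldots, s_j$, because the weighted centers are canonical.

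The stabilizers of $T_j$ on $Y^j_n$ are finite, and are killed by an integer $\nu_j$ that does not depend on $n$. This follows by induction: at each point of a weighted blow-up, either $s$ or some $s^{-\ell w(x)} x$ with $w(x)>0$ is non-zero. We write $\sigma^q=\prod s_i^{\ell_i q}$, the product being over the weighted blow-ups performed so far. Thus $I^j_p$ is generated by $\sigma^{-p} I^0_p$.

\begin{theorem} \label{thm:term}
A tower contains only finitely many weighted blow-ups. In particular, finitely many weighted blow-ups make $V(\cI)$ empty.
\end{theorem}

We argue by induction on the largest degree $d$ of a block on $Y^0$. Suppose a tower contains infinitely many weighted blow-ups. Let $\tau_j$ be the minimal type on $Y^j$, attained on $C^j$. The sequence $\tau_j$ is non-decreasing, and it increases infinitely often.

\begin{lemma}
The part of $\tau_j$ of degree $d$ is eventually constant.
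\end{lemma}

\begin{proof}
Write this part as $n^d \sum m_i [u_i]$, with $u_1>u_2>\cdots$ and $m_i \in \frac{1}{d!} \bZ_{>0}$. The set $C^j_n$ is a union of $T_j$-orbits of dimension $j$, and $\dim Y^j_n \le \dim Y^0_n+j$. So the codimension of $C^j_n$ is at most $\dim Y^0_n$, which bounds $\sum m_i$ independently of $j$. Thus the sequence $(u_1,m_1,u_2,m_2,\ldots)$ has bounded length, and it is lexicographically non-decreasing in $j$. Once $u_1, \ldots, u_{i-1}$ are fixed, \eqref{eq:weights} shows that $u_i$ is one of finitely many numbers divided by a positive integer. Such numbers satisfy the ascending chain condition. The entries therefore stabilize one after another.
\end{proof}

If $d=0$ this is already a contradiction, so assume $d>0$. After dropping some initial terms, the part of $\tau_j$ of degree $d$ is a fixed $\mu$ for all $j$. Call a point \emph{relevant} if it lies in the zero locus of the marked ideal and its type has degree $d$ part $\mu$. By Proposition~\ref{prop:improve}, relevant points of $Y^{j+1}$ lie over relevant points of $Y^j$.

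Cover $V(\cI^0)$ by the translates of finitely many charts as in Proposition~\ref{prop:exist}. The preimage of one of them, say $U$, meets $C^j$ at infinitely many of the weighted blow-ups. Identify $G(N)$ with $\GL$; this shifts $n$ and preserves the order on types. The preimages of $U$ then form a tower, in which a step whose center misses the preimage is a product with $\Gm$. So we may assume that $Y^0$ is a chart of level~0, with a canonical weighting $\omega$ of non-empty support. Its type is the minimal type on $U$, so its part of degree $d$ is $\mu$.

Let $E_1, \ldots, E_m$ be the blocks of $\omega$ of degree $d$, with weights $w_i \ge 0$. Write $A=A' \otimes \Sym(\bigoplus E_i)$, where $A'$ is generated in degrees less than $d$, and correspondingly $Y^0=Z^0 \times H$. Expand $f \in I_p$ as $\sum f_{\alpha} x^{\alpha}$, with $f_{\alpha} \in A'$ and $x$ the coordinates on $H$. For $q>0$, let $S_q$ be the span of the $f_{\alpha}$ with $p-w(\alpha)=q$. These spaces are stable, and finitely many are non-zero. They generate a marked ideal on $Z^0$.

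We will build a tower over $Z^0$ with the same variables $s_j$ and integers $\ell_j$. Let $Z$ be one of its terms, or a term with its last vertex put back. It carries the marked ideal $\cI'$ generated by the $\sigma^{-q} S_q$. Let $W=Z \times H$, where the coordinates on the second factor are now the $\sigma^{-w(x)} x$. The $\sigma^{-p} I_p$ are regular on $W$ and generate a marked ideal there.

\begin{lemma} \label{lem:product}
A point $y=(z,h)$ of $W$ is relevant if and only if $z \in V(\cI')$ and the coordinates on $H$ of positive weight vanish at $h$. In that case, a canonical weighting at $y$ is obtained from one at $z$ by adding the constituents of the $\sigma^{-w_i} E_i$, with weights $w_i$.
\end{lemma}

\begin{proof}
Take a chart at $z$ of large level, with any weighting, and extend it to the product chart as in the statement. The blocks of degree $d$ are the tops of the $\sigma^{-w_i} E_i$.

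By Lemma~\ref{lem:polar}, every iterated derivative of $I_p$ along the $E_i$ is, in $A$, a combination of iterated derivatives of $I_p$ along their tops. Rescale by powers of $\sigma$, as in the proof of Proposition~\ref{prop:improve}. Since $E_i$ is certified on $Y^0$, we obtain on the product chart
\begin{displaymath}
\sigma^{-w_i} E_i \subset D^{d,w_i}_{w_i}, \qquad
\sigma^{w(\alpha)-p}\, \partial^{\alpha} f \in D^{d,0}_{p-w(\alpha)} \quad (f \in I_p).
\end{displaymath}
We have $D^{d,w_i} \subset D^{d,0} \subset D^{e,w}$ for $e<d$. So all the added blocks are certified. Furthermore, Taylor's formula
\begin{displaymath}
f_{\alpha}=\sum_{\beta} \frac{(-x)^{\beta}}{\alpha!\, \beta!}\, \partial^{\alpha+\beta} f
\end{displaymath}
shows that $\sigma^{-q} S_q \subset D^{d,0}_q$.

Suppose $y$ is relevant. Apply Lemma~\ref{lem:compare} with $e=d$ to our weighting and a canonical weighting at $y$. It shows that $D^{d,0}_q$ vanishes at $y$ for all $q>0$, which gives both conditions.

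Conversely, suppose the conditions hold, and start from a canonical weighting at $z$. The expansions $f=\sum f_{\alpha} x^{\alpha}$ show that its extension is admissible. The blocks coming from $Z$ stay certified, because for $e<d$ the filtration $D^{e,w}$ on the product contains $\cI'$. So the extension is canonical. Its support contains $y$, and its type has degree $d$ part $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:term}]
We construct $Z^j$ so that $W^j=Z^j \times H$ is an open subset of $Y^j$ containing all relevant points. This holds for $j=0$. If $Y^{j+1}=Y^j \times \Gm$, put $Z^{j+1}=Z^j \times \Gm$.

Suppose $Y^{j+1}$ is a weighted blow-up. The points of $C^j$ are relevant, so $C^j \subset W^j$. By Lemma~\ref{lem:product}, the types of a relevant point and of its image in $Z^j$ differ by the constant $\sum_{w_i>0} \dim E_i \cdot [w_i]$. So the weighted center on $W^j$ is the one on $Z^j$, extended by the weights $w_i$. Let $Z^{j+1}$ be the weighted blow-up of $Z^j$, with the same $\ell$. Then $\widehat{W}^j=\widehat{Z}^j \times H$, and $Z^{j+1} \times H$ misses the vertex.

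A relevant point of $Y^{j+1}$ lies in $\widehat{W}^j$. By Lemma~\ref{lem:product}, its coordinates on $H$ of positive weight vanish. As it is not in the vertex, it lies in $Z^{j+1} \times H$. This completes the construction.

The tower $Z^j$ contains infinitely many weighted blow-ups, and the blocks on $Z^0$ have degree less than $d$. This contradicts the inductive hypothesis.
\end{proof}

\section{Split ideals} \label{s:split}

From now on $Y$ is irreducible, and a \emph{sequence} means a finite sequence of ordinary blow-ups in smooth centers. Fix $e \ge 0$. For a chart with ring $A$, let $A^{\le e}$ be the subalgebra generated by the elements of degree at most $e$.

A \emph{splitting} of an ideal $I$ at $y \in V(I)$ is a coordinate system on a chart at $y$, with its blocks of degree greater than $e$ divided into two lists $(E,K)$, such that
\begin{displaymath}
I=(E)+\fc A, \qquad \fc=I \cap A^{\le e}.
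\end{displaymath}
A splitting stays a splitting when we raise the level. It is understood that $E$ and $K$ are then replaced by their constituents of degree greater than $e$.

We call $I$ \emph{$e$-split} if it has a splitting at each point of $V(I)$. We call it \emph{$e$-linear} if, in addition, $\fc$ is generated in degrees at most $e$ on a small enough chart of large enough level. Every ideal is $e$-split for $e$ large.

Let $I$ be $e$-split. A sequence $Y' \to Y$ with centers over $V(I)$ is \emph{adapted} to $I$ if the following holds. For every $y'$ over a point $y \in V(I)$, every splitting $(E,K)$ at $y$, and every large level, there are a chart at $y'$ and an element $t$ of degree~0 such that:
\begin{itemize}
\item $E/t$ and $K$ are the blocks of degree greater than $e$ of a coordinate system;
\item $I \subset (t)$.
\end{itemize}
In this situation $I/t=(E/t)+(\fc/t)$. If $I \cO_{Y'}$ is invertible, then we may take $t$ to be a generator. Indeed, if $E$ is non-empty then $I/t$ is generated by an element of degree~0 that divides a block of positive degree, so $I/t=(1)$. If $E$ is empty we are free to change $t$.

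The statement we prove by induction is the following.

\begin{theorem} \label{thm:split}
Every non-zero $e$-split ideal becomes invertible after an adapted sequence.
\end{theorem}

\begin{lemma} \label{lem:compose}
Let $Y' \to Y$ be adapted to $I$, and let $J$ be an $e$-split ideal on $Y'$ whose zero locus lies over $V(I)$. Suppose that at each $y' \in V(J)$, for each splitting $(E,K)$ of $I$ and some $t$ as above, one of the following holds:
\begin{enumerate}
\item[(a)] $(E/t,K)$ is a splitting of $J$, and $I/t \subset J$.
\item[(b)] $J$ is generated by elements of $A^{\le e}$.
\end{enumerate}
If $Y'' \to Y'$ is adapted to $J$, then $Y'' \to Y$ is adapted to $I$.
\end{lemma}

\begin{proof}
In case (a), let $t'$ be the element provided for $J$ and the splitting $(E/t,K)$, and use $tt'$. In case (b), $(\emptyset, E/t \cup K)$ is a splitting of $J$, and we keep $t$. Away from $V(J)$ nothing changes.
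\end{proof}

For $e=0$ we use Hironaka's theorem in the following form \cite[Theorems 3.35 and 3.69, and (3.71.2)]{kollar}. Let $I_0$ be an ideal on a smooth equidimensional variety, non-zero on each component. There is an associated sequence of blow-ups in smooth centers with these properties.
\begin{itemize}
\item Let $I_{i+1}$ be the pullback of $I_i$ divided by the ideal of the exceptional divisor. The $i$th center lies in $V(I_i)$, the last $I_i$ is the unit ideal, and the total transform of $I_0$ has simple normal crossings support.
\item The sequence commutes with smooth morphisms, up to deleting empty blow-ups.
\item Suppose $I_0$ contains the ideal of a smooth equidimensional closed subvariety $H$, and is non-zero on each component of $H$. Then the centers are those associated to $(H,I_0 \cO_H)$, placed in the strict transforms of $H$.
\end{itemize}

\begin{proposition} \label{prop:zero}
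Theorem~\ref{thm:split} holds for $e=0$, and the resulting divisor can be taken to have simple normal crossings support.
\end{proposition}

\begin{proof}
Modulo constants, the polynomial $\dim E$ is the dimension of the image of $I$ in $\fm/\fm^2$, and it is locally constant on $V(I)$. It divides $V(I)$ into finitely many disjoint closed pieces, which we treat one at a time. We may therefore cover $V(I)$ by the translates of finitely many charts of one level, with splittings that have the same $\dim E$. We take the level so large that the ideals $\fc$ on their bases $B$ are non-zero.

Apply the classical theorem to $I_n$ on $Y_n$. On a chart, let $H$ be the zero locus of $E$, which is smooth over $B$. By the last two properties, the centers over the chart are obtained by pulling back the centers for $(B,\fc)$ to the strict transforms of $H$. The translates of the charts cover $V(I_n)$. So the whole sequence is determined in this way by the sequence for the disjoint union of the pairs $(B,\fc)$, which does not involve $n$. The centers for varying $n$ thus form smooth centers of $\GL$-manifolds.

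The same local description is valid for every splitting $(E,K)$. It shows that each center contains the current ideal $I/t$, and is generated by the current $E/t$ and some blocks of degree~0. Proposition~\ref{prop:blowup} now shows, one step at a time, that the sequence is adapted.
\end{proof}

\begin{proposition} \label{prop:linear}
Let $e \ge 1$, and suppose Theorem~\ref{thm:split} holds for $e-1$. Then it holds for $e$-linear ideals.
\end{proposition}

\begin{proof}
Let $L$ be non-zero and $e$-linear. For $y \in V(L)$, let $\rho(y)$ be the dimension of the image of $L$ in $\fm/\fm^2$, with the terms of degree less than $e$ discarded. We compare polynomials by their values at large $n$.

Fix a splitting $(E,K)$ at $y$. We claim there are disjoint lists $E'$ and $Z$ of blocks of degree $e$ such that
\begin{equation} \label{eq:form}
L=(E,E')+\fa+(S).
\end{equation}
Here $\fa$ is generated in degrees less than $e$, and $S$ is a stable space of elements of degree $e$ of the form $\sum a_i z_i+c$. The $z_i$ are basis vectors of $Z$, the element $c$ lies in $A^{\le e-1}$, and the $a_i \in A_0$ vanish at $y$. To see this, start with $E'$ empty and $Z$ the list of all blocks of degree $e$. If some $a_i(y)$ is non-zero, exchange a block of $Z$ for an irreducible in $S$, move it to $E'$, and remove its terms from $S$. Repeating this proves the claim.

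Let $\delta$ be $\dim(E \oplus E' \oplus Z)$, truncated as above. It is unchanged by these exchanges, and $\rho(y)$ is the truncation of $\dim(E \oplus E')$. Let $J_y$ be the ideal generated by $L$ and all the $a_i$. It is generated by $E$, $E'$, $\fa$, the $a_i$ and the elements $c$. So it is $(e-1)$-split, with first list $E \cup E'$.

The ideal $J_y$ does not depend on the choices near $y$. Indeed, the map from the degree $e$ part of $L$ to $A_+/A_+^2$ is given by one matrix over $A_0$ for each partition of $e$. The ideal $J_y$ is generated by $L$ and the minors of these matrices whose size exceeds the rank at $y$.

Now let $y_1 \in V(L)$ be another point of the chart, and raise the level so that $y_1$ lies in the base. We again have an expression \eqref{eq:form}, except that the $a_i$ need not vanish at $y_1$. The constituents of $E$ of degree $e$ join $E'$, the spaces $E'$, $Z$ and $S$ are replaced by their parts of degree $e$, and the other generators go into $\fa$. This does not change $\delta$. It does not change the span of the $a_i$ either, since $S$ is stable under permutations of the indices. It follows that $\rho(y) \le \rho(y_1) \le \delta$. Moreover $\rho(y_1)=\rho(y)$ exactly when $y_1 \in V(J_y)$, and then $J_{y_1}=J_y$ near $y_1$.

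Thus $\rho$ has a minimum on $V(L)$. The ideals $J_y$ at the points where it is attained glue with the unit ideal elsewhere to give an $(e-1)$-split ideal $J \supset L$. Let $Y' \to Y$ be a sequence that is adapted to $J$, for $e-1$, and makes $J$ invertible. It is adapted to $L$, since every splitting of $L$ at a point of $V(J)$ extends to a splitting of $J$.

Put $L'=L \cdot (J\cO_{Y'})^{-1}$. Let $y' \in V(L')$ lie over $y \in V(J)$, and let $t$ generate $J$ at $y'$. Then $L'$ is generated by $E/t$, $E'/t$, $\fa/t$ and the elements
\begin{displaymath}
\sum (a_i/t) z_i+c/t.
\end{displaymath}
By adaptedness, the constituents of degree at least $e$ of $E/t$, $E'/t$, $Z$ and $K$ are blocks. So $L'$ is $e$-linear with splitting $(E/t,K)$, and it has an expression \eqref{eq:form} with the same $\delta$. The ideal $L'$ and the $a_i/t$ together generate the unit ideal. Hence some $a_i/t$ is non-zero at $y'$, and so $\rho(y')>\rho(y)$. Away from $V(J)$ nothing changes. The minimum of $\rho$ has therefore increased.

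Repeat the construction with $L'$. Over a chart at $y$, all later values of $\rho$ lie between $\rho(y)$ and $\delta$, and differ from $\delta$ by integer multiples of $n^e/e!$. The translates of finitely many such charts cover $V(L)$, so only finitely many values can occur. We thus reach the unit ideal. The composite sequence makes $L$ invertible, and it is adapted by Lemma~\ref{lem:compose}.
\end{proof}

\section{From weighted to ordinary blow-ups} \label{s:compare}

In this section we complete the induction by proving:

\begin{proposition} \label{prop:general}
If Theorem~\ref{thm:split} holds for $e$-linear ideals, then it holds for $e$-split ideals.
\end{proposition}

Fix a non-zero $e$-split ideal $I$ on $Y$, and give it the marking~1. By Theorem~\ref{thm:term}, there are weighted blow-ups $Y^r \to \cdots \to Y^0=Y$ such that $I^j=\sigma^{-1} I \cO_{Y^j}$ is the unit ideal for $j=r$. By \eqref{eq:weights}, all weights that occur are at most~1.

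\begin{lemma} \label{lem:virtual}
Suppose $z \in V(I^j)$ lies over $y$, and let $(E,K)$ be a splitting of $I$ at $y$. Then $(E/\sigma,K)$ is a splitting of $I^j$ at $z$. There is a canonical weighting at $z$ in which $E/\sigma$ has weight~1 and $K$ has weight~0.
\end{lemma}

\begin{proof}
Assume the first statement for $j$, and write $I^j=(E/\sigma)+\fc A$. Take a canonical weighting for $\fc$ on $A^{\le e}$, and add $E/\sigma$ with weight~1 and $K$ with weight~0. The result is admissible. The old blocks stay certified, and $E/\sigma$ is certified because it lies in $I^j$. This proves the second statement for $j$. The charts of the weighted blow-up then give the first statement for $j+1$.
\end{proof}

We next form the quotients by $T_j$. The function field of $Y^j_n$ is $k(Y_n)(s_1, \ldots, s_j)$. For a $T_j$-stable ideal $F$ on $Y^j$ and $\chi \in \bZ^j$, put
\begin{displaymath}
F[\chi]=\{ g \in k(Y_n) \mid g s^{\chi} \in F \},
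\end{displaymath}
computed on each $T_j$-stable open set. Let $\nu=\nu_j$ kill the stabilizers.

\begin{lemma} \label{lem:quot}
There are varieties $Q^j_n$, projective and birational over $Y_n$, and affine morphisms $Y^j_n \to Q^j_n$ whose fibers are the $T_j$-orbits, with $\cO_{Q^j_n}=\cO[0]$. Let $F$ be the weighted center on $Y^j$. For some $q_0>0$ independent of $n$, the variety $Q^{j+1}_n$ is finite and birational over the blow-up of $Q^j_n$ along $F_{q_0}[0]$. On the open subset of $Q^{j+1}_n$ defined by a local section $h$ of $F_{q_0}[0]$, we have
\begin{equation} \label{eq:next}
\cO_{Y^{j+1}}[(\chi,-m)]=\bigcup_{a \ge 0} h^{-a} F_{m/\ell+aq_0}[\chi].
\end{equation}
\end{lemma}

\begin{proof}
Take $Q^0=Y$, and suppose $Q^j$ is given. The orbits are closed, and characters divisible by $\nu$ are trivial on the stabilizers. So near any orbit, each such character is the character of a homogeneous unit.

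Let $q_0$ be a common multiple of the numbers $\nu w$, for $w$ a positive weight of $F$. If $f \in F_w$ is $T_j$-homogeneous, then $f^{q_0/w}$ is locally a unit times an element of $F_{q_0}[0]$. Hence $Y^{j+1}_n$ is covered by the affine open sets $hs^{-\ell q_0} \ne 0$, for local sections $h$ of $F_{q_0}[0]$. Their rings have the graded pieces \eqref{eq:next}. Their rings of invariants are the charts of $Q^{j+1}_n=\Proj \bigoplus_{m \ge 0} F_{m/\ell}[0]$. The map from this variety to the blow-up is affine and proper, and so finite. The fibers of the quotient map are single orbits because all stabilizers are finite.
\end{proof}

We regard $F[\chi]$ as a fractional ideal on $Q^j$. Since tori are reductive, these constructions are compatible with restriction from $n+1$ to $n$. If all $\chi_i \le 0$ then $F[\chi]$ is an ideal. The homogeneous units in the above proof can be found on $Y^j_M$, and so have degree~0 at level $M$. Thus, locally, each $F[\chi]$ is a rational function of degree~0 times one of the finitely many ideals $F[\chi']$ with $-\nu<\chi'_i \le 0$.

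Call a sequence $Y' \to Y$ \emph{$j$-good} if it is adapted to $I$, it factors through $Q^j$, and each $\cO_{Y^j}[\chi] \cdot \cO_{Y'}$ is locally generated in degree~0. The last two conditions are preserved by further blow-ups. The empty sequence is $0$-good.

Fix $j<r$, and let $F$ be the weighted center on $Y^j$. The indices $q$ and $a$ below run over $\frac{1}{\ell} \bZ$.

\begin{lemma}[Key Lemma] \label{lem:key}
Let $Y' \to Y$ be $j$-good and let $0<q \le 1$. Suppose $F_a[\psi] \cO_{Y'}$ is invertible for all $0<a<q$ and all $\psi$. Let $J=F_q[\chi] \cO_{Y'}$, where all $\chi_i \le 0$. Then $Y' \to Y$ extends to a $j$-good sequence that makes $J$ invertible.
\end{lemma}

\begin{proof}
Over $Y \setminus V(I)$ the tower is a product with a torus, so $V(J)$ lies over $V(I)$. Let $y' \in V(J)$ lie over $y$. Let $(E,K)$ be a splitting of $I$ at $y$, and let $t$ be as in the definition of an adapted sequence. We first show that, on a chart at $y'$,
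\begin{equation} \label{eq:quasi}
J=\fb \cdot (E/t)+\fd, \qquad \fb \cdot (I/t) \subset J,
\end{equation}
where $\fb$ is generated in degree~0 and $\fd$ is generated in degrees at most $e$. When $E$ is empty we take $\fb=0$.

Work at a large level $M$, and choose $z \in Y^j_M$ with the same image as $y'$ in $Q^j_M$. Let $B \subset Y^j_M$ be the preimage of a small affine neighborhood of this image. The points of $Y^j_n$ that flow into $B$, as in Proposition~\ref{prop:chart}(a), form a $T_j$-stable open set. Locally on $B$ these sets form a chart, so they are affine. Let $\Lambda$ be the union of their coordinate rings. There is a degree-preserving map from $\Lambda^{T_j}$ to the ring of a chart at $y'$.

If $z$ is not in the support of $F$, then $J=\cO[\chi] \cO_{Y'}$ near $y'$, and \eqref{eq:quasi} holds with $\fb=0$. Suppose $z$ is in the support. The ideal $F_q$ is generated by the blocks of weight at least $q$ and by products. So Lemma~\ref{lem:virtual} gives
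\begin{displaymath}
F_q=(E/\sigma)+\big( f \in F_q \mid \deg f \le e \big)+\sum_{0<a<q} F_a F_{q-a}
\end{displaymath}
near $z$. Both sides are $T_j$-stable, so this holds in $\Lambda$ after shrinking $B$. Write $\sigma=s^{\chi_0}$, take the part of character $\chi$, and pull back to $Y'$. The three terms contribute as follows.
\begin{itemize}
\item The first gives $\cO[\chi+\chi_0] \cdot E$. This is $\fb \cdot (E/t)$ for $\fb=t\,\cO[\chi+\chi_0] \cO_{Y'}$, which is generated in degree~0. If $E$ is non-empty, then $\fb$ consists of regular functions because $\fb \cdot (E/t)$ does.
\item The second gives a sum of ideals $g\,\cO[\psi] \cO_{Y'}$ with $g$ of degree at most $e$. These are generated in degrees at most $e$.
\item The third gives a sum of products $F_a[\psi] F_{q-a}[\chi-\psi] \cO_{Y'}$. These are generated in degree~0 by Proposition~\ref{prop:invertible}.
\end{itemize}
Finally, $I/\sigma \subset F_1 \subset F_q$ gives $\fb \cdot (I/t) \subset J$. This proves \eqref{eq:quasi}.

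The ideal $J^+=\fb+\fd$ is the smallest ideal of the chart that contains $J$ and is generated by elements of $A^{\le e}$. This description remains true after raising the level and shrinking. So these ideals, and the unit ideal off $V(J)$, glue to an $e$-linear ideal $J^+$ on $Y'$. Make it invertible by an adapted sequence $Y'' \to Y'$. By Lemma~\ref{lem:compose}(b), the composite is adapted to $I$, with the same $t$.

Put $J''=J \cdot (J^+ \cO_{Y''})^{-1}$. Let $y'' \in V(J'')$, and let $u$ be a generator of $J^+$ at $y''$ of degree~0. We have $\fb/u+\fd/u=(1)$, and $\fd/u \subset J''$ vanishes at $y''$. So $\fb/u=(1)$ near $y''$, and \eqref{eq:quasi} becomes
\begin{displaymath}
J''=(E/t)+\fd/u, \qquad I/t \subset J''.
\end{displaymath}
Thus $J''$ is $e$-linear. Make it invertible by an adapted sequence. The composite is adapted to $I$ by Lemma~\ref{lem:compose}, and it makes $J$ invertible.
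\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
We extend a $j$-good sequence $Y' \to Y$ to a $(j+1)$-good one. Apply Lemma~\ref{lem:key} for $q=1/\ell, 2/\ell, \ldots, 1$ in turn, and for each $\chi$ with $-\nu<\chi_i \le 0$. After this, $F_q[\chi] \cO_{Y'}$ is invertible for all $0<q \le 1$ and all $\chi$.

All weights are at most~1, so $F_q=\sum_{0<a<q} F_a F_{q-a}$ for $q>1$. It follows that each point of $Y'$ has a chart on which all the $F_q[\chi] \cO_{Y'}$ are generated in degree~0. In particular, $F_{q_0}[0] \cO_{Y'}$ is $e$-linear. Make it invertible; the sequence stays adapted to $I$ by Lemma~\ref{lem:compose}(b).

Now $Y'_n$ maps to the blow-up of $F_{q_0}[0]$. Since $Y'_n$ is normal, Lemma~\ref{lem:quot} shows that it maps to $Q^{j+1}_n$. These maps are birational, so they are compatible with the group actions and with the inclusions. A point of $Y'_M$ maps into the open set defined by some $h$ of degree~0 at level $M$. Formula \eqref{eq:next} then shows that the sequence is $(j+1)$-good.

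We thus obtain an $r$-good sequence. We have $I \cO_{Y^r}=(\sigma)$, say with $\sigma=s^{\chi_0}$. Taking invariants gives $I \cO_{Q^r}=\cO[-\chi_0]$. So $I \cO_{Y'}$ is locally generated in degree~0, and is $e$-linear. One more adapted sequence makes it invertible, and Lemma~\ref{lem:compose}(b) applies again.
\end{proof}

Propositions~\ref{prop:zero}, \ref{prop:linear} and~\ref{prop:general} together prove Theorem~\ref{thm:split}, by induction on $e$.

\section{Proof of the main theorems} \label{s:main}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
The ideal $I$ is $e$-split for $e$ large, so Theorem~\ref{thm:split} makes it invertible. It is then $0$-split by Proposition~\ref{prop:invertible}, and Proposition~\ref{prop:zero} finishes the proof.
\end{proof}

For Theorem~\ref{mainthm}, we need to know what the construction does where $V(I)$ is already smooth.

\begin{proposition} \label{prop:smooth}
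Let $Y^{\circ} \subset Y$ be open and $\GL$-stable. Suppose the restriction of $I$ to $Y^{\circ}$ is a smooth center whose zero locus $X^{\circ}$ is non-empty and irreducible. In the sequence constructed for Theorem~\ref{thm:split}, some center meets the preimage of $Y^{\circ}$, and the first one to do so equals $X^{\circ}$ there.
\end{proposition}

\begin{proof}
We follow the induction. In Proposition~\ref{prop:zero}, the pair $(Y^{\circ}_n,X^{\circ}_n)$ is locally a smooth pullback of $(\bA^c,0)$. The first classical center for the latter pair is the origin, which proves the claim in this case.

The other two propositions apply an earlier case to a list of auxiliary ideals. It is enough to show that one of these is not the unit ideal over $Y^{\circ}$, and that the first such one equals $I$ over $Y^{\circ}$.

In Proposition~\ref{prop:linear}, the function $\rho$ is constant on $X^{\circ}$, and $J_y=L$ for $y \in X^{\circ}$. So over $Y^{\circ}$ the ideal $J$ is either $(1)$ or $L$. The second case must occur, since the process ends with the unit ideal.

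In Proposition~\ref{prop:general}, a canonical weighting at a point of $X^{\circ}$ gives weight~1 to the blocks that generate $I$, and weight~0 to the others. So the type is constant on $X^{\circ}$. Over $Y^{\circ}$, the tower therefore consists of products with $\Gm$ up to a step at which $F_q=I^{\lceil q \rceil} \cO_{Y^j}$. Before that step, all auxiliary ideals are trivial over $Y^{\circ}$. At that step, the first ideal $J$ in Lemma~\ref{lem:key} equals $I$ over $Y^{\circ}$. If the codimension of $X^{\circ}$ has degree at most $e$ in $n$, then $J^+=I$ over $Y^{\circ}$. Otherwise $J^+=(1)$ and $J''=I$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We may assume $X \ne P$. The functor $P$ is a $\GL$-manifold with one chart. The ideals of the $X(k^n)$ form a non-zero ideal $I$ on it, because $X(k^n)$ is a retract of $X(k^{n+1})$ compatibly with $P$. By \cite[Main Theorem]{CDD}, there is a closed subvariety $X^{\mathrm{sing}}$ of $X$ such that $X^{\mathrm{sing}}(V)$ is the singular locus of $X(V)$ whenever $\dim V$ is large. Let $Y^{\circ}$ and $X^{\circ}$ be its complements in $P$ and in $X$.

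We check that $I$ is a smooth center on $Y^{\circ}$. At $y \in X^{\circ}$, choose blocks in $I$ that decompose the image of $I$ in $\fm/\fm^2$. Shrink the chart so that their zero locus is connected. For each large $n$, this zero locus is smooth and irreducible, it contains $X(k^n) \cap U_n$, and it has the same tangent space at the smooth point $y$. The two are therefore equal, and the chosen blocks generate $I$.

Apply Theorem~\ref{thm:split} with $e$ large, and stop just before the first center $C$ that meets the preimage of $Y^{\circ}$. This gives a sequence $P_r \to \cdots \to P_0$ of blow-ups of $\GL$-manifolds in smooth centers lying over $X^{\mathrm{sing}}$. So (a) and (c) hold for $\dim V$ large.

By Proposition~\ref{prop:smooth}, $C$ equals $X^{\circ}$ over $Y^{\circ}$. The strict transform $\widetilde{X}(V)$ is the closure of $X^{\circ}(V)$. It is thus an irreducible component of the smooth variety $C(V)$, which proves (b).

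Finally, $C$ is covered by the translates of finitely many charts with connected bases, obtained from charts of $P_r$ by setting some blocks to zero. Those that meet $X^{\circ}$ lie in $\widetilde{X}$, and the others are disjoint from it. Raise them to a common large level $N$. Proposition~\ref{prop:chart}(b) then gives (d).
\end{proof}

\end{document}
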